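\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\e}{\epsilon}

\title{The Smallest Incompletable $\epsilon$-Dense Partial Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial latin squares, Evans' conjecture, triangle decompositions}

\begin{document}

\begin{abstract}
A partial latin square of order $n$ is \textbf{$\e$-dense} if it uses each row, column and symbol at most $\e n$ times. Bartlett showed that such a square is completable if it has at most $\delta n^2$ filled cells, where $\e<\frac1{12}$ and $\delta<(1-12\e)^2/10409$. Later work removed the condition on $\delta$ for $\e\le0.231$ and large $n$. For $\e>\frac14$, some condition on $\delta$ is necessary.

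We find the exact condition for $\frac13<\e\le\frac12$. If $n$ is large and $n/3<k\le n/2$, then the smallest incompletable partial latin square that uses each row, column and symbol at most $k$ times has exactly $k(n-2k+2)$ filled cells. Thus the optimal value of $\delta$ in this range is $\e(1-2\e)$, and the best possible replacement for Bartlett's constant $\frac1{12}$ is $\frac12$.
\end{abstract}

\maketitle

\section{Introduction/History}

A partial latin square of order $n$ is an $n\times n$ array in which some cells hold symbols from $\{1,\ldots,n\}$, with no symbol repeated in a row or column. It is completable if all of its other cells can be filled under the same rule. We call filled cells \textbf{entries}, and we refer to rows, columns and symbols together as \textbf{lines}, so that each entry lies on three lines. A few entries can be enough to prevent a completion. In
\[
\begin{array}{|c|c|c|c|c|}
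\hline 1&2&&&\phantom{5}\\
\hline 2&1&&&\\
\hline &&3&4&\\
\hline &&&&\\
\hline &&&&\\ \hline
\end{array}
\]
the first two cells of the third row both require the symbol $5$.

Smetaniuk \cite{Sm} and Andersen and Hilton \cite{AH} proved Evans' conjecture that fewer than $n$ entries can always be completed. To allow more entries, one must restrict how they are placed. A partial latin square is \textbf{$\e$-dense} if no line has more than $\e n$ entries. Daykin and H\"aggkvist \cite{DH} proposed the following.

\begin{conj}\label{conj}
Every $\frac14$-dense partial latin square is completable.
\end{conj}

The constant cannot be increased (Wanless \cite{Wa}). Following work of Chetwynd and H\"aggkvist \cite{CH} and Gustavsson \cite{Gu}, Bartlett \cite{Ba} separated the local bound on each line from the global bound on the number of entries.

\begin{thm}[Bartlett]\label{bart}
If $\e<\frac1{12}$ and $\delta<(1-12\e)^2/10409$, then every $\e$-dense partial latin square with at most $\delta n^2$ entries is completable.
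\end{thm}

Subsequent work concerns large $n$. It regards lines as the vertices of $K_{n,n,n}$ and entries as edge-disjoint triangles, so that a completion is a triangle decomposition of the uncovered edges. Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} reduced the problem for $\e<\frac14$ to its fractional relaxation. This has given completions, with no condition on $\delta$, for
\begin{itemize}
\item $\e<\frac1{25}$ (Bowditch and Dukes \cite{BD});
\item $\e\le\frac2{25}$ (Yu and Feng \cite{YF});
\item $\e<\frac15$ (He and Cheng \cite{HC});
\item $\e\le0.231$ (Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}, adapting Delcourt and Postle's proof \cite{DP} of Nash-Williams' conjecture).
\end{itemize}
These results do not reach the range $\e>\frac14$, where a global bound is actually needed.

The example above suggests what that bound should be. Let $n/3<k\le n/2$ and $a=n-2k+1$, so that $1\le a\le k$. Fill the first $k$ rows of the first $a$ columns with a latin rectangle on the symbols $1,\ldots,k$. In row $k+1$, put the symbols $k+1,\ldots,2k$ in columns $a+1,\ldots,a+k$. Only $a-1$ symbols remain for the first $a$ cells of that row, so there is no completion. This square has at most $k$ entries on each line and $k(n-2k+2)$ in total.

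Our main result, Theorem \ref{main}, says that \emph{for large $n$ and every $k$ with $n/3<k\le n/2$, no smaller example exists}. At $k=n/2$ this is the bound $n$ of Evans' conjecture, and as $k$ decreases it grows to about $n^2/9$. In the language of Theorem \ref{bart}, we obtain the following.
\begin{itemize}
\item For $\frac13<\e<\frac12$ and large $n$, one may take $\delta=\e(1-2\e)$, and no larger constant.
\item For $\e\le\frac13$ and large $n$, one may take $\delta=\frac19$.
\item For all $n$ and all $\e<\frac12$, one may take $\delta=c(1-2\e)$ with an absolute constant $c>0$. No positive $\delta$ works at $\e=\frac12$.
\end{itemize}
We do not determine the optimal $\delta$ for $\frac14<\e\le\frac13$, and we do not prove Conjecture \ref{conj}. We have not computed $c$ or the required size of $n$.

The proof has three stages.
\begin{enumerate}
\item We show that any small set of lines can be filled. This lets us dispose of the lines that behave like row $k+1$ in the example. Filling the fullest lines first by Hall's theorem is an old idea; see Lindner \cite{Li}.
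\item We show that the remaining graph has a fractional triangle decomposition. As in \cite{DP,ABLP,HC}, we use Farkas' lemma. He and Cheng \cite{HC} normalize the dual weights by a minimum-weight perfect matching between two parts, whose edges may then be overloaded at no cost. We build on this idea, using a minimum-weight family of cycles of limited total length through all three parts. The main new ingredient is Lemma \ref{pack}, which packs triangles around any such family.
\item We pass to a true decomposition by iterative absorption \cite{BKLO}, following the scheme of \cite{Min}. Our degrees may be close to $n/2$, so the theorem of \cite{BKLOT} does not apply, and we carry out this stage in full.
\end{enumerate}

\section{The Proof}

We begin with the only step that needs the exact number of entries.

\begin{lem}\label{lines}
Let $n/3<k\le n/2$. Suppose that $P$ has order $n$, at most $k$ entries on each line, and fewer than $k(n-2k+2)$ entries. Then any set $Z$ of at most $k/2$ lines can be filled completely by adding entries to $P$, each of which lies on a line of $Z$.
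\end{lem}

\begin{proof}
We treat the lines of $Z$ one at a time. An entry is \emph{live} if it lies on no treated line; all live entries belong to $P$. At each step, choose an untreated $v\in Z$ with the largest number $p$ of live entries. Suppose that $t$ lines have been treated. Each had at least $p$ live entries at its turn, so at least $(t+1)p$ entries of $P$ lie on $v$ or on a treated line.

By symmetry, let $v$ be a symbol, and let $t'$ of the treated lines be symbols. Then $v$ currently occurs at most $p+t-t'$ times. We need a perfect matching, through empty cells, between the rows and the columns that lack $v$. If there is none, Hall's theorem gives nonempty sets $A$ of such rows and $B$ of such columns, with $A\times B$ completely filled and $|A|+|B|>n-p-t+t'$. None of these lines has been treated, since treated rows and columns contain $v$.

Say $|A|\le|B|$, and put $a=|A|$, $b=|B|-t'$ and $N=n-p-t+1$. Then $a+b\ge N$ and $a\le b+t$, so $b>0$. Every row of $A$ has at least $b$ live entries, none with symbol $v$. Hence $b\le k$, and $P$ has at least $(t+1)p+ab$ entries. With $a_0=N-b\le a$, we have
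\[
ab\ge a_0b=k(N-k)+(k-a_0)(k-b).
\]
The last product is nonnegative if $a_0\le k$. Otherwise $k-b<t$, and so $a_0-k<n+1-2k-p\le k-p$. In both cases the product is at least $-(k-p)t$. The number of entries of $P$ is therefore at least
\[
(t+1)p+k(N-k)-(k-p)t=k(n-2k+2)+(k-p)(k-2t-1).
\]
As $t+1\le k/2$, this is a contradiction.
\end{proof}

We next describe the graphs that remain after this step. A tripartite graph or a vertex set has \textbf{order} $n$ if it has $n$ vertices in each of the parts $V_0,V_1,V_2$. Edges are directed from $V_i$ to $V_{i+1}$, with indices modulo $3$, so every triangle is a directed cycle. For $v\in V_i$, write $V^\pm(v)=V_{i\pm1}$, and let $N^\pm(v)$ be the set of neighbors of $v$ in that part. A graph is \textbf{balanced} if $|N^+(v)|=|N^-(v)|$ for all $v$. A \textbf{gap} is a nonadjacent pair of vertices from different parts.

Until the end of Lemma \ref{decomp}, fix
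\[
0<\sigma\le\tfrac1{100},\qquad \e\ge\tfrac13,\qquad \eta=1-2\e\ge\sigma .
\]
Note that $\eta\le\e$ and $\e+\eta=1-\e$. We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$. Constants in $O(\cdot)$ depend only on $\sigma$. None of these choices depends on $\e$.

\begin{defn}
Let $U\subseteq V(G)$ have order $u$. For $v\in V(G)$, let $p_U^\pm(v)u$ be the number of gaps between $v$ and $U\cap V^\pm(v)$. The pair $(G,U)$ is \textbf{$\gamma$-good} if the following hold.
\begin{itemize}
\item[(G1)] For every $v$, we have $p_U^\pm(v)\le\e+\gamma$ and $|p_U^+(v)-p_U^-(v)|\le\gamma$.
\item[(G2)] Between any two parts, $U$ spans at most $(\e\eta+\gamma)u^2$ gaps.
\item[(G3)] If $p_U^+(v)\ge\frac14+\gamma$, then there are at least $(\sigma-\gamma)u^2$ pairs $x\in U\cap V^+(v)$, $y\in U\cap V^-(v)$ for which $vx$ and $xy$ are both gaps.
\end{itemize}
We call $G$ itself $\gamma$-good if $(G,V(G))$ is. If $G$ is balanced, we write $p(v)=p^\pm_{V(G)}(v)$.
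\end{defn}

If we delete at most $\beta u$ edges from each vertex into $U$, a $\gamma$-good pair stays $(\gamma+\beta)$-good.

Given nonnegative weights on triangles, the \textbf{load} of an edge or vertex is the total weight of the triangles containing it. A \textbf{fractional decomposition} gives every edge load $1$. The next lemma shows what can be gained if the edges of some cycles may be overloaded.

\begin{lem}\label{pack}
Let $\gamma\ll\sigma$ and $\eta\le m\le\eta+11\gamma$. Let $G$ be balanced and $\gamma$-good, of order $n$, with $\Gamma$ gaps. Let $M$ be a union of vertex-disjoint directed cycles in $G$, whose vertex set $Q$ has order $qn\le mn$. Then the triangles of $G$ can be given nonnegative weights so that
\begin{itemize}
\item[(i)] every edge outside $M$ has load at most $1$;
\item[(ii)] the total weight is at least $(1+q-q^2)n^2-\Gamma$;
\item[(iii)] every $v\in Q$ has load at least $(1-p(v))n$.
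\end{itemize}
\end{lem}

\begin{proof}
Write $X\lesssim Y$ for $X\le Y+O(\gamma)$, and $X_+$ for $\max(X,0)$. For $v\in Q$, let $v^-$ and $v^+$ be its predecessor and successor in $M$. An edge $e$ and a vertex $x$ are \emph{opposite} if $x$ lies in the part that $e$ misses. Throughout this proof, $e$ denotes an edge of $M$.

\smallskip\noindent\emph{Step 1: sharing the edges.}
We divide each edge meeting $Q$ between its ends, favoring vertices with many gaps. For $v\in Q$, let $\theta(v)$ be the point of $[0,1]$ nearest to $1-\frac{3}{2\e}(\e-p(v))$. Put
\[
\rho(e)=\max_{x\in e}\theta(x),\qquad \nu(v)=\min\{\rho(v^-v),\rho(vv^+)\}.
\]
Then $\nu\ge\theta$ and $\max_{x\in e}\nu(x)=\rho(e)$. Since $q\lesssim\e$, we have
\begin{equation}\label{light}
\tfrac q2(1-\nu(v))\lesssim\tfrac34(\e-p(v)).
\end{equation}

Every $v\in Q$ has an $M$-neighbor $w$ with $\nu(w)\le\nu(v)$. So, for any $z$, the set $\{\nu\le z\}$ meets the cycles in runs of at least two vertices. It follows that at most two thirds of the $3qn$ edges of $M$ have exactly one end in this set. Integrating over $z$ gives
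\begin{equation}\label{var}
\sum_{vw\in M}|\nu(v)-\nu(w)|\le2qn.
\end{equation}

For $v$ and $x$ in different parts, define the share of $v$ in the pair $vx$ by
\[
s(v,x)=\begin{cases}
0&\text{if }v\notin Q,\\
1&\text{if }v\in Q,\ x\notin Q,\\
\frac12(1+\nu(v)-\nu(x))&\text{if }v,x\in Q.
\end{cases}
\]
Thus $s(v,x)+s(x,v)=1$ whenever the pair meets $Q$.

\smallskip\noindent\emph{Step 2: the weights.}
We use three kinds of weight, and add them if a triangle receives more than one.

First, each $v\in Q$ puts a \emph{repair weight} $g_v(xy)\in[0,\frac1{mn}]$, to be chosen shortly, on every triangle $vxy$ of $G$. Let $|g_v|$ be the sum of these weights. For $x,y$ in different parts, let $\ell(xy)=1$ if $xy$ is a gap. Otherwise let $\ell(xy)=\sum_vg_v(xy)$, summed over the $v\in Q$ opposite $xy$. Since $q\le m$, we have $0\le\ell\le1$.

Second, for $e=vw$ and $x$ opposite $e$, the triple $vwx$ receives the \emph{cycle weight}
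\[
\tau(e,x)=\min\{s(v,x)(1-\ell(vx)),\ s(w,x)(1-\ell(wx))\}.
\]

Third, each triple $xyz$ outside $Q$ with one vertex in each part receives the \emph{outer weight}
\[
\frac{(1-\ell(xy))(1-\ell(yz))(1-\ell(zx))}{(1-q)n}.
\]
Cycle and outer weights vanish on triples that contain a gap.

For $v\in Q$ and $x$ in another part, exactly one edge $e=vw$ of $M$ at $v$ is opposite $x$. The unused part of the share of $v$ in $vx$ is
\[
f_v(x)=s(v,x)(1-\ell(vx))-\tau(e,x).
\]
It vanishes if $vx$ is a gap, and it always satisfies
\begin{equation}\label{free}
0\le f_v(x)\le\tfrac12\mathbf 1_{x\in Q}\,(\nu(v)-\nu(w))_++s(w,x)\ell(wx).
\end{equation}

We require each $g_v$ to maximize $|g|$ among the functions $g$ on the edges from $N^+(v)$ to $N^-(v)$ that satisfy
\[
0\le g\le\tfrac1{mn},\qquad \sum_yg(xy)\le f_v(x),\qquad \sum_xg(xy)\le f_v(y).
\]
The capacities $f_v$ themselves depend on the repair weights, so this is a fixed point condition. Map each family $(g_v)_{v\in Q}$ with values in $[0,\frac1{mn}]$ to the set of families of maximizers for the capacities it defines. This set is nonempty and convex. The map has closed graph, because the capacities, and hence the maximum flow values, vary continuously. Kakutani's theorem now provides the required family.

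\smallskip\noindent\emph{Step 3: proof of (i) and (ii).}
An edge $xy\notin M$ meeting $Q$ has load at most $\ell(xy)+(s(x,y)+s(y,x))(1-\ell(xy))=1$. An edge $xy$ disjoint from $Q$ carries repair weight $\ell(xy)$ and outer weight at most $1-\ell(xy)$. This proves (i).

For $e=vw$ opposite $x$, put $\tau_0(e,x)=\min\{s(v,x),s(w,x)\}$, so that
\begin{equation}\label{tau}
\tau(e,x)\ge\tau_0(e,x)-s(v,x)\ell(vx)-s(w,x)\ell(wx).
\end{equation}
The terms $\tau_0(e,x)$ with $x\notin Q$ sum to $3q(1-q)n^2$. By \eqref{var}, those with $x\in Q$ sum to
\[
\frac{qn}2\Big(3qn-\frac12\sum_{vw\in M}|\nu(v)-\nu(w)|\Big)\ge q^2n^2.
\]
Each share occurs in just one of the inequalities \eqref{tau}. The outer weights total at least $(1-q)^2n^2$ minus the sum of $\ell$ over the pairs outside $Q$. Hence the cycle and outer weights together total at least $(1+q-q^2)n^2-\sum\ell$. Since $\sum\ell=\Gamma+\sum_v|g_v|$, adding the repair weights proves (ii).

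\smallskip\noindent\emph{Step 4: the load of a vertex.}
Fix $v\in Q$. From now on, $e$ ranges over the $qn$ edges of $M$ opposite $v$. These form a perfect matching between $Q\cap V^+(v)$ and $Q\cap V^-(v)$. Put $R=\frac1n\sum_e\rho(e)$. With $x$ ranging over $V^+(v)\cup V^-(v)$, the vertex $v$ receives
\begin{itemize}
\item $\sum_x\big(s(v,x)(1-\ell(vx))-f_v(x)\big)$ from the cycle weights of $v^-v$ and $vv^+$;
\item at least $\sum_e\tau_0(e,v)-\sum_xs(x,v)\ell(vx)$ from the other cycle weights;
\item $\sum_x\ell(vx)-2p(v)n$ from the repair weights of other vertices;
\item $|g_v|$ from its own repair weights.
\end{itemize}
The terms in $\ell$ cancel. Moreover,
\[
\sum_xs(v,x)+\sum_e\tau_0(e,v)=2n-\sum_e\max_{x\in e}s(x,v)
=\Big(2-\frac q2(1-\nu(v))-\frac R2\Big)n.
\]
By the max-flow min-cut theorem, there are $A\subseteq N^+(v)$ and $B\subseteq N^-(v)$ with
\[
|g_v|=\sum_xf_v(x)-f_v(A)-f_v(B)+\frac{En}m,
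\]
where $En^2$ is the number of edges from $A$ to $B$, and $f_v(A)=\sum_{x\in A}f_v(x)$. Combining these facts with \eqref{light}, we get
\begin{equation}\label{load}
\frac{\operatorname{load}(v)}n-(1-p(v))\gtrsim\frac{\e-p(v)}4+S,
\end{equation}
where
\[
S=\e+\eta-\frac R2-\frac{f_v(A)+f_v(B)}n+\frac E\eta .
\]

\smallskip\noindent\emph{Step 5: bounding the unused shares.}
We claim that
\begin{equation}\label{mass}
\tfrac1nf_v(V^\pm(v))\lesssim\tfrac12(1-R).
\end{equation}
We treat $V^-(v)$; the other case follows by reversing directions in the argument. Put $x=v^+$. Let $y$ range over $V^-(v)$, and let $u$ range over the vertices of $Q$ in the part of $v$. By \eqref{free},
\[
\sum_y\ell(xy)\le p(x)n+\sum_uf_u(x)
\le p(x)n+\frac12\sum_u(\nu(u)-\nu(u^-))_++\sum_ys(y,x)\ell(xy).
\]
Let $e$ be the edge of $M$ ending at $u^-$. Either $\nu(u^-)=\rho(u^-u)\ge\nu(u)$, or $\nu(u^-)=\rho(e)$. In both cases $(\nu(u)-\nu(u^-))_+\le1-\rho(e)$. Since $s(x,y)+s(y,x)=1$, it follows that
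\[
\frac1n\sum_ys(x,y)\ell(xy)\le p(x)+\frac{q-R}2.
\]
Using \eqref{free} again, and then \eqref{light} for $x$, we obtain
\[
\frac1n\sum_yf_v(y)\le\frac q2(1-\nu(x))+p(x)+\frac{q-R}2\lesssim\e+\frac{\eta-R}2=\frac{1-R}2.
\]

\smallskip\noindent\emph{Step 6: proof of (iii).}
For each $e$, choose an end $x_e$ with $\theta(x_e)=\rho(e)$. Split $R=R_A+R_B+t$ according to whether $x_e$ lies in $A$, in $B$, or in neither. Put
\[
a=\frac{f_v(A)}n+\frac{R_A}2,\qquad b=\frac{f_v(B)}n+\frac{R_B}2,
\]
so that $S=\e+\eta-\frac t2-a-b+\frac E\eta$. As $f_v(x_e)\le s(v,x_e)\le1-\rho(e)/2$, we have $a\le|A|/n$ and $b\le|B|/n$. By \eqref{mass}, $a,b\lesssim(1-t)/2$.

Define $K$ by letting $\e(\eta-K)n^2$ be the number of gaps between $A$ and $B$. By (G2), there are at most $(\e K+\gamma)n^2$ other gaps between $V^+(v)$ and $V^-(v)$. In particular $K\gtrsim0$. The gaps $xy$ counted in (G3) have $x\notin A$, so
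\begin{equation}\label{Ksig}
K\gtrsim\sigma\quad\text{if }p(v)\ge\tfrac14+\gamma.
\end{equation}

Let $zn$ be the number of vertices $x_e\notin A\cup B$ with $\theta(x_e)>0$. Then $t\le z\le q\lesssim\eta\le\e$. Each of these vertices has $p(x_e)\ge\e(1+2\theta(x_e))/3$, and at most $z^2n^2/4$ gaps join two of them. Counting the gaps at these vertices gives
\[
K\gtrsim t+\frac{z-t}3-\frac{z^2}{4\e}
\gtrsim t+\frac{z(z-t)}{3\e}-\frac{z^2}{4\e}
=t-\frac{t^2}{3\e}+\frac{(z-2t)^2}{12\e}.
\]
Consequently
\begin{equation}\label{Kt}
K\gtrsim t-\frac{t^2}{3\eta}\gtrsim\frac{2t}3.
\end{equation}

We next show that
\begin{equation}\label{S}
2S\gtrsim K-t+Kt/\eta.
\end{equation}
Say $a\le b$. We always have $E\ge ab-\e(\eta-K)$. If $b\le\e$, then $ab\ge\e(a+b-\e)$, so
\[
E/\eta\ge E/\e\ge a+b-\e-\eta+K.
\]
Thus $S\ge K-t/2$, which implies \eqref{S} because $t\lesssim\eta$.

Otherwise $b=\e+\xi$ with $0<\xi\lesssim(\eta-t)/2$. Our bound on $E$ reads $E\ge a\xi+\e(a-\eta+K)$, while (G1) gives $E\gtrsim a\xi$. Average these two bounds, giving the first the weight $(\eta-\xi)/\e\in[0,1]$. The result is
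\[
E\gtrsim a\xi+(\eta-\xi)(a-\eta+K)=\eta(a-\eta+K+\xi)-\xi K.
\]
Hence $S\gtrsim K(1-\xi/\eta)-t/2$, and \eqref{S} follows from the bound on $\xi$.

If $t\le K/2$, then \eqref{S} gives $2S\gtrsim K/2$. If $t>K/2$, then \eqref{S} and \eqref{Kt} give
\[
2S\gtrsim\frac{Kt-t^2/3}\eta\gtrsim\frac{Kt}{2\eta}\gtrsim\frac{K^2}{4\eta}.
\]
In both cases $S\gtrsim K^2/4$. Finally, $\e-p(v)\gtrsim0$, and by \eqref{Ksig} either $K\gtrsim\sigma$ or $\e-p(v)\gtrsim\frac1{12}$. So the left side of \eqref{load} is at least $\sigma^2/4-O(\gamma)$, which is positive.
\end{proof}

Linear programming duality now removes the overloaded edges.

\begin{lem}\label{frac}
If $\gamma\ll\sigma$, then every balanced $\gamma$-good graph $G$ has a fractional decomposition.
\end{lem}

\begin{proof}
Let $w:E(G)\to\mathbb R$ have nonnegative sum on every triangle. By Farkas' lemma, it suffices to show that its total $w(G)$ is nonnegative. Let $G$ have order $n$, and choose a rational $m\in[\eta+10\gamma,\eta+11\gamma]$. Since $\eta-\eta^2=2\e\eta$ and $\eta\le\frac13$, we have
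\begin{equation}\label{m}
m-m^2\ge2(\e\eta+\gamma).
\end{equation}

Minimize $\sum_ew(e)z(e)$ over the nonnegative circulations $z$ in $G$ that send at most one unit through each vertex and have $\sum_ez(e)\le3mn$. Choose a rational optimum $z$. Duality gives numbers $\phi(v)$, $\pi(v)\ge0$ and $\lambda\ge0$ such that
\[
w'(xy):=w(xy)+\phi(x)-\phi(y)+\tfrac12(\pi(x)+\pi(y))+\lambda\ge0
\]
for every directed edge $xy$. By complementary slackness, $w'$ vanishes on the support of $z$, a full unit passes through $v$ whenever $\pi(v)>0$, and $\sum_e z(e)=3mn$ if $\lambda>0$.

We may assume that $z$ is integral. Indeed, take $N$ with $Nz$ integral, and replace each vertex by $N$ copies with the same adjacencies and weights. This preserves balance, goodness, the hypothesis on $w$ and the sign of $w(G)$. Sending the units of $Nz$ through distinct copies lifts $Nz$ to a circulation with the properties just listed.

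Thus $z$ is a union $M$ of vertex-disjoint directed cycles, on a set $Q$ of order $qn\le mn$. We know that $w'=0$ on $M$, that $\pi=0$ outside $Q$, and that $\lambda=0$ unless $q=m$. Take the triangle weights $\omega$ from Lemma \ref{pack}. If $q=m$, then \eqref{m} and (G2) show that their total is at least $n^2-\Gamma/3=|E(G)|/3$. Therefore
\begin{align*}
w'(G)\ge\sum_T\omega(T)w'(T)&\ge\sum_T\omega(T)\Big(3\lambda+\sum_{v\in T}\pi(v)\Big)\\
&\ge\lambda|E(G)|+\sum_v\pi(v)|N^+(v)|.
\end{align*}
As $G$ is balanced, the last expression equals $w'(G)-w(G)$. Hence $w(G)\ge0$.
\end{proof}

It remains to turn fractional decompositions into true ones. We first record how to correct a small imbalance.

\begin{lem}\label{bal}
Let $1/n\ll\beta\ll c$. Let $J$ have order $n$, and suppose that any two vertices have at least $cn$ common neighbors in each part containing neither. Let $b:V(J)\to\mathbb Z$ have sum zero and satisfy $|b|\le\beta n$. Then $J$ has a subgraph of maximum degree at most $3\sqrt\beta n$ in which out-degree minus in-degree equals $b$ at every vertex.
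\end{lem}

\begin{proof}
List at most $3\beta n^2/2$ ordered pairs, with each $v$ appearing $b(v)_+$ times first and $(-b(v))_+$ times second. Join these pairs in turn by edge-disjoint directed paths of length $2$, $3$ or $4$, as their parts require. Stop using a vertex as an interior vertex once it has been one at least $\sqrt\beta n$ times. At any stage, at most $5\sqrt\beta n$ vertices are excluded in this way, and at most $3\sqrt\beta n$ edges have been used at each vertex. So each path can be chosen greedily, with a common neighbor as its last interior vertex.
\end{proof}

We also use two known tools. The first is concentration for random subsets. Let $U$ be a uniformly random set of order $u$ in $G$. Each of the normalized counts in (G1)--(G3) then differs from its value for $V(G)$ by more than $\beta$ with probability at most $2e^{-c\beta^2u}$, where $c>0$ is absolute. This is the bounded differences inequality for sampling without replacement.

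The second is a special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. \emph{Let $1/\Delta\ll\beta$. Consider a $3$-uniform hypergraph with at most $\Delta^4$ edges and maximum degree at most $\Delta$, in which any two edges share at most one vertex. Given at most $\Delta^2$ sets $F$ of edges, each of size at least $\Delta^{3/2}$, some matching contains at least $(1-\beta)|F|/\Delta$ edges of each $F$.}

\begin{lem}\label{approx}
Let $1/n\ll\zeta\ll\gamma\ll\sigma$. Every balanced $\gamma$-good graph $G$ of order $n$ has edge-disjoint triangles covering all but at most $\zeta n$ edges at each vertex.
\end{lem}

\begin{proof}
Choose $1/n\ll1/u\ll\beta\ll\zeta$, and let $U$ be a random set of order $u$. Call $U$ \emph{usable} if $G[U]$ is $2\gamma$-good and its in- and out-degrees differ by at most $\beta u$ at each vertex. By concentration and a union bound over the $3u$ chosen vertices, $U$ is usable with probability at least $1-\beta$. This remains true if we condition on $U$ containing a given vertex.

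For usable $U$, Lemma \ref{bal} with $c=\sigma/2$ lets us make $G[U]$ balanced by deleting at most $3\sqrt\beta u$ edges at each vertex. The result is $3\gamma$-good, so it has a fractional decomposition $\omega_U$. Put $\omega_U=0$ for other $U$, and let $\omega=(n/u)^2\,\mathbb E\,\omega_U$. Under $\omega$, every triangle has weight at most $u/n$, every edge has load at most $1$, and every vertex $v$ has load at least $|N^+(v)|-4\sqrt\beta n$.

Keep each triangle $T$ independently with probability $\omega(T)n/u$, and put $\Delta=(1+\beta)n/u$. By Chernoff's bound, we may assume that each edge lies in at most $\Delta$ kept triangles, and each vertex $v$ in at least $(|N^+(v)|-6\sqrt\beta n)\Delta$. Regard the kept triangles as a hypergraph on $E(G)$. Apply the quoted theorem with one set $F$ for each vertex, consisting of the kept triangles through it. The resulting triangles leave $O(\sqrt\beta n)$ edges uncovered at each vertex.
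\end{proof}

The next lemma confines the uncovered edges to a small set $U$, while protecting a smaller set $W$ for later use.

\begin{lem}\label{cover}
Let $1/n\ll\beta\ll\mu\ll\gamma\ll\sigma$. Let $G$ be balanced of order $n$, let $U$ have order $u=\lfloor\mu n\rfloor$, and let $W\subseteq U$ have order at most $\mu u$. Suppose that $G$ and $(G,U)$ are $\gamma$-good, and that in $G[U]$ the in- and out-degree of each vertex differ by at most $\beta u$. Then $G$ has edge-disjoint triangles that cover
\begin{itemize}
\item every edge not inside $U$;
\item at most $\mu^2u$ edges of $G[U]$ at each vertex;
\item no edge inside $W$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $1/n\ll\zeta\ll\alpha\ll\beta$. Form a graph $J$ on $U$ by keeping each edge of $G[U]-G[W]$ with probability $\mu^2/5$. We may assume that $J$ has maximum degree at most $\mu^2u/2$ and satisfies the hypothesis of Lemma \ref{bal} with $c=\mu^5$. Let $G^*$ be $G$ without the edges of $J$ and $G[W]$. Then $(G^*,U)$ is $2\gamma$-good. In this proof, gaps are those of $G^*$.

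For $v\notin U$, put $d_v=1-p_U^+(v)$. The number of gaps between $N^+(v)\cap U$ and $N^-(v)\cap U$ is at most
\[
\big(\e(d_v-\e)-\sigma+O(\gamma)\big)u^2.
\]
If $p^+_U(v)\ge\frac14+2\gamma$, this follows from (G2) and (G3), since $d_v-\e\ge\eta-\gamma$. Otherwise it follows from (G2) alone, since $d_v-\e\ge\eta+\frac1{12}-2\gamma$.

Let $r=\lfloor\alpha u\rfloor$ and $s_v=r/d_v$. Independently choose random $r$-sets $X_v\subseteq N^+(v)\cap U$ and $Y_v\subseteq N^-(v)\cap U$, and put $R_v=X_v\cup Y_v$. Both neighborhoods have size $(d_v\pm\gamma)u$ and at least $u/2$. By concentration, we may assume the following.
\begin{itemize}
\item[(a)] Each vertex lies in at most $5\alpha n$ of the sets $R_v$.
\item[(b)] For $v\ne w$, we have $|R_v\cap R_w|\le10\alpha^2u$. If $v$ and $w$ lie in different parts, then also $|R_v\cap R_w|\ge\sigma\alpha^2u/4$.
\item[(c)] Each vertex of $U$ has at most $(\e+O(\gamma))s_v$ gaps to each of $X_v$ and $Y_v$. There are at most $(\e(d_v-\e)-\sigma/2)s_v^2$ gaps between $X_v$ and $Y_v$.
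\end{itemize}

Let $R$ be the graph joining each $v\notin U$ to $R_v$. The graph $R\cup G[U]$ is balanced at the vertices outside $U$, and has imbalance at most $2\beta u$ at those in $U$. By Lemma \ref{bal}, we can make it balanced by removing some edges of $J$. Set this balanced graph aside. The rest of $G$ is balanced and $2\gamma$-good. Lemma \ref{approx} covers it by triangles, apart from at most $\zeta n$ edges at each vertex. Inside $U$, these triangles use only edges of $J$.

Using (b), greedily cover each leftover edge $vw$ with $v,w\notin U$ by a triangle whose other two edges are in $R$. The uncovered edges at $v\notin U$ now lead to a set $R'_v=X'_v\cup Y'_v\subseteq U$, which differs from $R_v$ in at most $\zeta n$ vertices. Since $G$ is balanced, $|X'_v|=|Y'_v|$. It suffices to find edge-disjoint perfect matchings in the bipartite graphs $G^*[R'_v]$. By (a), these will use at most $6\alpha n\le\mu^2u/2$ edges at each vertex.

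We claim that $G^*[R'_v]$ has a perfect matching even after deleting any subgraph of maximum degree at most $3\gamma r$. Its sides have size $D=(d_v\pm O(\gamma))s_v$. By (c), each vertex then has at most $k=(\e+O(\gamma))s_v$ gaps, and there are fewer than $k(D-k)$ gaps in all. If Hall's condition failed, there would be an $a\times b$ rectangle of gaps with $a+b>D$ and $a,b\le k$. But then $ab\ge k(a+b-k)>k(D-k)$. This proves the claim.

Treat the vertices $v\notin U$ in turn. If the earlier matchings induce maximum degree more than $\gamma r$ on $R'_v$, stop. Otherwise the claim gives $\lceil\gamma r\rceil$ edge-disjoint perfect matchings avoiding the earlier ones, and we choose one uniformly at random.

Fix $v$ and $x\in R'_v$. At most $6\alpha n$ earlier vertices $w$ have $x\in R'_w$. Whatever has happened before, each matches $x$ into $R'_v$ with probability at most $|R'_v\cap R'_w|/(\gamma r)\le12\alpha/\gamma$. The number that do so is dominated by a binomial variable of mean at most $72\alpha^2n/\gamma\le\gamma r/2$. By Chernoff's bound and a union bound over $v$ and $x$, with positive probability we never stop.
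\end{proof}

Iterating this lemma will leave a bounded number of directed cycles. We prepare for each possible cycle by spanning it with a triangulated disc. Absorbers built from triangulated spheres appear, for instance, in \cite{KSSS}.

\begin{lem}\label{disc}
Let $\gamma\ll\sigma$ and $1/n\ll\gamma,1/L$. Let $G$ be balanced and $\gamma$-good of order $n$. Let $C$ be a directed cycle in $G$ of length at most $L$, and let $F\supseteq V(C)$ have at most $\gamma n$ vertices. Then $G$ has a subgraph $A$ with $O(L)$ vertices and no edge inside $F$, such that both $A$ and $A\cup C$ have triangle decompositions.
\end{lem}

\begin{proof}
By (G2), some $o\in V_2\setminus F$ has $p(o)\le\e\eta+O(\gamma)$. Call a vertex \emph{available} if it lies in $V_2$ or is adjacent to $o$, lies outside $F\cup\{o\}$, and has not yet been used. We will use only $O(L)$ vertices, so each part always has at most $(\e\eta+O(\gamma))n$ unavailable vertices.

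For any vertex $v$, let $\Lambda_v$ be the bipartite graph induced on its available neighbors, and put $\lambda=(1-\e)\eta\ge\sigma/2$. Each side of $\Lambda_v$ has at least $(\e+\lambda-O(\gamma))n$ vertices. So every neighbor of $v$, available or not, has at least $\sigma n/3$ neighbors in $\Lambda_v$.

Suppose that $\Lambda_v$ is disconnected. Then its vertices split into four nonempty sets that form two rectangles of gaps. Each set has size at most $k=(\e+\gamma)n$. Applying $ab\ge k(a+b-k)$ to both rectangles, we find at least
\[
(2\e\lambda-O(\gamma))n^2=(\e\eta+\e\eta^2-O(\gamma))n^2
\]
gaps, contrary to (G2). So $\Lambda_v$ is connected, and its minimum degree forces its diameter to be $O(1)$.

Draw $C$ clockwise in the plane. We triangulate its interior, keeping track of the cycle that bounds the untriangulated region. Let $v$ lie on this cycle, between $x$ and $y$. There is a path from $x$ to $y$ of length $O(1)$ whose interior is nonempty and lies in $\Lambda_v$. Draw this path inside the region and join its interior vertices to $v$. This \emph{replaces} $v$ on the cycle by available vertices.

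First replace every vertex of $C$ in $V_0\cup V_1$. Then replace every vertex of the resulting cycle that lies in $V_2$. All vertices of the cycle are now adjacent to $o$, and joining them to $o$ finishes the triangulation. Let $A$ consist of the edges added to $C$. They are distinct, and each has an end outside $F$.

Every face is a directed triangle, running clockwise or counterclockwise. Each edge of $A$ lies on one face of each kind, and each edge of $C$ lies on a clockwise face. So the counterclockwise faces decompose $A$, and the clockwise faces decompose $A\cup C$.
\end{proof}

\begin{lem}\label{decomp}
Let $1/n\ll\gamma\ll\sigma$. Every balanced $\gamma$-good graph $G$ of order $n$ has a triangle decomposition.
\end{lem}

\begin{proof}
Choose $1/n\ll1/L\ll\beta\ll\mu\ll\gamma$. Put $u_0=n$ and $u_{i+1}=\lfloor\mu u_i\rfloor$, and let $j$ be the first index with $u_j\le L$. By concentration, we can choose sets $V(G)=U_0\supseteq\cdots\supseteq U_j$ of orders $u_0,\ldots,u_j$, such that passing from $U_i$ to $U_{i+1}$ changes each normalized count for $G[U_i]$ by at most $u_i^{-1/3}$. These errors sum to less than $\beta/2$. So each $G[U_i]$ and each pair $(G[U_i],U_{i+1})$ with $i<j$ is $2\gamma$-good, and $G[U_i]$ has imbalance at most $\beta u_i$ at each vertex. Put $U_{j+1}=\emptyset$.

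For each of the boundedly many directed cycles $C$ in $G[U_j]$, take a graph $A_C$ from Lemma \ref{disc}, letting $F$ consist of $U_1$ and all vertices used so far. These graphs are edge-disjoint and have no edge inside $U_1$. Delete their edges from $G$ to obtain $G_0$.

Suppose that $i<j$ and that $G_i$ is a balanced graph obtained from $G[U_i]$ by deleting at most $\mu^2u_i$ edges at each vertex, none of them inside $U_{i+1}$. This holds for $i=0$. Then $G_i$ and $(G_i,U_{i+1})$ are $3\gamma$-good. Apply Lemma \ref{cover} with $U=U_{i+1}$ and $W=U_{i+2}$. Removing its triangles leaves a graph $G_{i+1}$ of the same kind.

The final graph $G_j$ is balanced, so it is an edge-disjoint union of directed cycles. Decompose $A_C\cup C$ for these cycles, and $A_C$ for all other cycles $C$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
There is an $n_0$ such that the following holds for all integers $n\ge n_0$ and $n/3<k\le n/2$. Every partial latin square of order $n$ with at most $k$ entries on each line, and fewer than $k(n-2k+2)$ entries in total, is completable. Some such square with exactly $k(n-2k+2)$ entries is not.
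\end{thm}

\begin{proof}
The incompletable square was constructed in the introduction. Let $P$ satisfy the hypotheses, and put $\e=k/n$ and $\eta=1-2\e$. Then $P$ has fewer than $\e\eta n^2+n$ entries.

Fix absolute constants
\[
1/n_0\ll\sigma_{62}\ll\cdots\ll\sigma_1\ll\sigma_0=1/100.
\]
The \emph{density} of a line is its number of entries divided by $n$. There are $3n$ lines, so one of the $62$ intervals $(\sigma_{j+1},\sigma_j]$ does not contain $\eta$ and contains the densities of at most $n/20$ lines. Put $\sigma=\sigma_j/20$, and choose $\gamma$ with $\sigma_{j+1}\ll\gamma\ll\sigma$.

We define \emph{exceptional} lines in one of two ways.
\begin{itemize}
\item If $\eta\le\sigma_{j+1}$, a line is exceptional if its density is at least $\frac15$.
\item If $\eta>\sigma_j$, a line $v$ is exceptional if at least $n/20$ of its entries lie on lines in $V^+(v)$ of density at most $\sigma_{j+1}$.
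\end{itemize}
In both cases, counting entries shows that each part has at most $20\sigma_{j+1}n$ exceptional lines. Choose a set $Z$ of order $z=\lceil20\sigma_{j+1}n\rceil$ that contains them all, and fill its lines by Lemma \ref{lines}.

Let $G$ be the graph of the pairs that are still uncovered, on the lines outside $Z$. It is balanced and has order $n-z$, and a triangle decomposition of $G$ would complete $P$. The added entries create at most $z$ gaps from any vertex of $G$ into any part. By Lemma \ref{decomp}, it suffices to check that $G$ is $\gamma$-good for a permitted choice of parameters.

Suppose that $\eta\le\sigma_{j+1}$. Then $p(v)<\frac14$ for every vertex of $G$, and there are at most $22\sigma_{j+1}n^2$ gaps between any two parts. So $G$ is $\gamma$-good with $\frac13$ in place of $\e$.

Suppose instead that $\eta>\sigma_j$. Then (G1) and (G2) hold because $z/n\ll\gamma$. For (G3), let $v\notin Z$ have $p(v)\ge\frac14$. It has at least $(n-z)/4-z\ge n/5+z$ entries in $P$, and these lie on distinct lines $x\in V^+(v)$. At most $z$ of these lines are in $Z$. Fewer than $n/20$ have density at most $\sigma_{j+1}$, and at most $n/20$ have density in $(\sigma_{j+1},\sigma_j]$. So at least $n/10$ of them lie outside $Z$ and have density greater than $\sigma_j$. Each of these has at least $\sigma_jn-z\ge\sigma_jn/2$ gaps to $V^-(v)\setminus Z$. This gives at least $\sigma n^2$ pairs, as (G3) requires.
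\end{proof}

\begin{cor}\label{c1}
Every $\frac13$-dense partial latin square of order $n\ge n_0$ with at most $n^2/9$ entries is completable.
\end{cor}

\begin{cor}\label{c2}
Let $\frac13<\e\le\frac12$. Every $\e$-dense partial latin square of order $n\ge n_0$ with at most $\e(1-2\e)n^2$ entries is completable. If $\e(1-2\e)$ is replaced by any larger constant, this fails for all large $n$.
\end{cor}

\begin{cor}\label{c3}
There is an absolute constant $c>0$ such that, for all $n$ and all $0\le\e<\frac12$, every $\e$-dense partial latin square of order $n$ with at most $c(1-2\e)n^2$ entries is completable.
\end{cor}

\begin{proof}
For Corollary \ref{c1}, take $k=\lfloor n/3\rfloor+1$, for which $k(n-2k+2)>n^2/9$.

For Corollary \ref{c2}, take $k=\lfloor\e n\rfloor$. The function $x(1-2x)$ decreases for $x\ge\frac14$. If $k>n/3$, then $k(n-2k+2)>\e(1-2\e)n^2$, and Theorem \ref{main} applies. Otherwise Corollary \ref{c1} applies. Sharpness follows because $k(n-2k+2)/n^2$ tends to $\e(1-2\e)$.

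For Corollary \ref{c3}, take $c=\min\{1/9,1/n_0\}$. If $n\ge n_0$, use the first two corollaries. If $n<n_0$, there are fewer than $n$ entries, and Smetaniuk's theorem applies.
\end{proof}

\end{document}
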